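\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{Step #1}}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{A direct construction of the links from prime Fano threefolds along two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kento Fujita constructed links starting from the blowup of a prime Fano threefold of genus
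$12$, $10$ or $9$ along a totally disjoint pair of lines. We give a short proof of his theorem.
We flop all anti-canonically trivial curves at once, and determine the next contraction from
two movable divisors and Mori's list of extremal rays. Neither the double projection from a
line nor any intermediate model is used. The same method gives the converse links in genus
$12$ and $10$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Preliminaries}

\section{Introduction}\label{section:intro}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Let $X$ be a
\emph{prime Fano threefold} of \emph{genus} $g$, that is, a smooth Fano threefold with
$\Pic X=\Z K_X$ and $(-K_X)^3=2g-2$. Throughout, $g\in\{12,10,9\}$. Then $|-K_X|$ embeds $X$
in $\pr^{g+1}$ as a scheme-theoretic intersection of quadrics
\cite[Propositions 4.1.11 and 4.1.12]{IP}. Two disjoint lines in $X$ are called
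\emph{totally disjoint} if no line in $X$ meets both of them.

The Sarkisov links centered at one line and at one conic of $X$ go back to Iskovskikh
\cite{Isk89} and Takeuchi \cite{Tak89}. A link centered at two lines appears in the work of
Cheltsov and Shramov \cite[Remark 2.13]{CS}, for certain threefolds of genus $12$ carrying an
involution which exchanges the lines. Dubouloz, Fujita and Kishimoto \cite{DFK} used the same
blowup to produce such an involution. The general case, with no symmetry assumed, was settled
by Kento Fujita \cite{Fuj26}. Our aim is to prove his result by a more direct route.

Two Fano threefolds occur in the statement. A \emph{Fano threefold of type 2.21} is the blowup
$\rho_1\colon\hat{Q}\to Q_1$ of a smooth quadric $Q_1\subset\pr^4$ along a twisted quartic. It
has a second blowdown $\rho_2\colon\hat{Q}\to Q_2$ of the same kind, and
$-K_{\hat{Q}}\sim\rho_1^*\sO(1)+\rho_2^*\sO(1)$ \cite[(7.4)]{MM85}. The \emph{del Pezzo threefold
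$U=\pr_{\pr^2}(T_{\pr^2})$ of degree $6$ and rank $2$} is the smooth divisor of bidegree $(1,1)$
in $\pr^2\times\pr^2$; here $\rho_1,\rho_2$ denote the two projections. An irreducible curve in
$\hat{Q}$ (resp., in $U$) is \emph{bi-cubic} (resp., \emph{bi-quintic}) if both
$\rho_i^*\sO(1)$ have degree $3$ (resp., $5$) on it.

\begin{thm}[{\cite[Theorem 1.1]{Fuj26}}]\label{thm:main}
Let $\sigma\colon X_0\to X$ be the blowup of a prime Fano threefold of genus $g\in\{12,10,9\}$
along totally disjoint lines $Z_1,Z_2$, with exceptional divisors $F_1,F_2$. Then $-K_{X_0}$ is
nef and big, and the anti-canonical morphism $\alpha\colon X_0\to\bar{X}_0$ is small and has
relative Picard rank $2$. Its $(\sigma^*K_X)$-flop $X_0^+$ is a smooth weak Fano threefold, on
which the strict transform of $\sigma^*(-2K_X)-3(F_1+F_2)$ is semiample. The associated
contraction $\tau$ completes a link
\begin{equation}\label{equation:link}
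X\stackrel{\sigma}{\longleftarrow}X_0\dashrightarrow X_0^+\stackrel{\tau}{\longrightarrow}Y
\end{equation}
with the following properties.
\begin{enumerate}
\item For $g=12$, the variety $Y$ is of type 2.21, and $\tau$ blows up a smooth rational
bi-cubic curve $C$.
\item For $g=10$, we have $Y\cong U$, and $\tau$ blows up a smooth bi-quintic curve $C$ of genus
$2$. Neither $\rho_1(C)$ nor $\rho_2(C)$ has a point of multiplicity greater than $2$.
\item For $g=9$, we have $Y\cong\pr^1\times\pr^1$, and $\tau$ is a conic bundle whose
discriminant has bidegree $(3,3)$.
\end{enumerate}
\end{thm}

The proof in \cite{Fuj26} starts from Iskovskikh's double projection from each line. It builds
two chains of three elementary flops and then matches their ends. Depending on the genus, it
passes through the quintic del Pezzo threefold, elementary transformations of $\pr^1$-bundles
together with a classification of rank $2$ bundles on $\pr^2$, or del Pezzo fibrations.

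We replace all of this by three observations, which are uniform in $g$. First, the divisors
$A_i:=-K_{X_0}-F_i$ have no fixed components, by a dimension count and one inequality. Second,
Koll\'ar's construction of flops \cite{Kol} works for any relative Picard rank and changes the
sign of the whole relative nef cone. Hence $X_0^+$ is smooth, and it follows that $A_1,A_2$ are
nef on it. Third, $K_{X_0^+}+A_1+A_2$ is not nef, and any extremal ray on which it is negative
defines $\tau$. Three linear equations then identify $Y$. The method can also be run backwards.

\begin{thm}[{\cite[Theorem 1.2]{Fuj26}}]\label{thm:back}
Let $C$ be a bi-cubic curve in a Fano threefold $Y$ of type 2.21 (resp., a curve in $Y=U$ with
the properties in Theorem \ref{thm:main} (2)). Let $\tau\colon X_0^+\to Y$ be the blowup along
$C$, with exceptional divisor $E$. Then $X_0^+$ is a smooth weak Fano threefold whose
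anti-canonical morphism is small of relative Picard rank $2$. Its $(\tau^*K_Y)$-flop $X_0$ is a
smooth weak Fano threefold, on which the strict transform of $\tau^*(-2K_Y)-3E$ (resp.,
$\tau^*(-\frac52K_Y)-3E$) is semiample. The associated contraction $\sigma\colon X_0\to X$ is the
blowup of a prime Fano threefold of genus $12$ (resp., $10$) along totally disjoint lines
$Z_1,Z_2$. This construction is inverse to \eqref{equation:link}, and it identifies the groups
$\Aut(X;Z_1\cup Z_2)$, $\Aut(X_0)$, $\Aut(X_0^+)$ and $\Aut(Y;C)$.
\end{thm}

Comparing flop-invariant intersection numbers with Mori's list is the method of
\cite{Isk89, Tak89} in Picard rank $2$; see \cite{KP} for Galois-equivariant links of higher
geometric Picard rank. The classes $A_i$ already occur in \cite[\S 5]{Fuj26}. We assume no result
of that paper, and the few short arguments taken from it are credited and written out. Its longer
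route also yields all small $\Q$-factorial modifications of $X_0$, which we do not describe.

In \S\ref{section:flops} we collect standard facts, and in \S\ref{section:blowup} we study
divisors on $X_0$. Theorem \ref{thm:main} is proved in \S\ref{section:go}. The last section is
needed only for Theorem \ref{thm:back}.

\section{On weak Fano threefolds and their flops}\label{section:flops}

A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective
variety. We allow a \emph{small} contraction to be an isomorphism. In this section $W$ is a
smooth weak Fano threefold, so that $-K_W$ is nef and big.

By the cone and base point free theorems \cite[Theorems 3.3 and 3.7]{KoMo}, the cone of curves of
$W$ is spanned by finitely many curves, and every nef divisor is the pullback of an ample Cartier
divisor under a contraction. Moreover, a divisor which is trivial on all curves contracted by a
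given contraction is the pullback of a Cartier divisor. For nef divisors we have the Hodge index
inequality \cite[\S 1.6]{L}:
\begin{equation}\label{equation:hodge}
(D_1^2\cdot D_3)(D_2^2\cdot D_3)\leq(D_1\cdot D_2\cdot D_3)^2.
\end{equation}

\begin{thm}[{\cite[\S 3]{Mo82}; for the formulas see \cite{MM85, IP}}]\label{thm:mori}
Let $\pi\colon W\to V$ be the contraction of a $K_W$-negative extremal ray. Then
$\rho(V)=\rho(W)-1$. If $\dim V\geq 2$, which is automatic for $\rho(W)=3$, then one of the
following holds. Here $D,D'$ are arbitrary divisors on $V$.
\begin{enumerate}
\item[(a)] $V$ is smooth, and $\pi$ is the blowup along a smooth irreducible curve $C$, with
exceptional divisor $E$. For any such blowup,
\begin{gather*}
-K_W\cdot\pi^*D\cdot\pi^*D'=-K_V\cdot D\cdot D',\\
-K_W\cdot E\cdot\pi^*D=D\cdot C,\qquad -K_W\cdot E^2=2p_a(C)-2,
\end{gather*}
and the strict transform $B'$ of a smooth curve $B\neq C$ satisfies
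\begin{equation}\label{equation:length}
-K_W\cdot B'=-K_V\cdot B-\length(B\cap C).
\end{equation}
\item[(b)] $\pi$ contracts a prime divisor $E$ to a point, $K_W^2\cdot E\in\{1,2,4\}$, and $V$ is
$\Q$-factorial. If $V$ is smooth, then $\pi$ is the blowup of that point.
\item[(c)] $V$ is a smooth surface, and $\pi$ is a conic bundle with discriminant $\Delta$. We have
\[
-K_W\cdot\pi^*D\cdot\pi^*D'=2D\cdot D',\qquad K_W^2\cdot\pi^*D=-(4K_V+\Delta)\cdot D.
\]
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{KO, Fuj75}}]\label{thm:KO}
Let $D$ be an ample Cartier divisor on a normal projective variety $V$ of dimension $n$, with
$h^0(D)\geq n+D^n$. If $D^n=1$, then $(V,D)\cong(\pr^n,\sO(1))$. If $D^n=2$, then $|D|$ embeds
$V$ as a quadric in $\pr^{n+1}$.
\end{thm}

We denote a divisor and its strict transform under a small birational map by the same letter.
The proof of the next lemma is Koll\'ar's \cite[\S 2]{Kol} (see also \cite[Theorem 6.14]{KoMo}).
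We repeat it to make clear that the relative Picard rank plays no role.

\begin{lemma}\label{lemma:flop}
Suppose that the anti-canonical morphism $\alpha\colon W\to\bar{W}$ is small. Then there is a
smooth weak Fano threefold $W^+$ with small anti-canonical morphism
$\alpha^+\colon W^+\to\bar{W}$ which has the following properties.
\begin{enumerate}
\item A divisor $D$ is $\alpha$-ample (resp., $\alpha$-nef) if and only if $-D$ is
$\alpha^+$-ample (resp., $\alpha^+$-nef). In particular, $W^+$ is the $(-D)$-flop of $\alpha$ for
every $\alpha$-ample $D$, and $(W^+)^+=W$.
\item If $D_1$ is the pullback of a Cartier divisor on $\bar{W}$, then $D_1\cdot D_2\cdot D_3$
has the same value on $W$ and on $W^+$ for all divisors $D_2,D_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\bar{W}$ is Gorenstein and terminal, and $\alpha$ is an isomorphism over its smooth
locus. Its singularities are therefore isolated hypersurface double points \cite[\S 5.3]{KoMo}.
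For a singular point $p$, write
\[
T:=\Spec\hat{\sO}_{\bar{W},p}=\Spec\Bbbk[[x,y,z,t]]/(x^2-f(y,z,t)),
\]
and let $\iota$ be the involution $x\mapsto -x$. If $G$ is a Weil divisor on $T$, then
$G+\iota^*G$ comes from the factorial scheme $T/\iota=\Spec\Bbbk[[y,z,t]]$. So $\iota$ acts on
$\Cl T$ as $-1$.

Put $\sR(D):=\bigoplus_{m\geq0}\sO_{\bar{W}}(m\alpha_*D)$ and fix an $\alpha$-ample divisor
$D_0$. As $\alpha$ is small, $W=\Proj_{\bar{W}}\sR(D_0)$. Over each $T$ we have
$\sR(-D_0)_T\cong\iota^*\sR(D_0)_T$. Hence $\sR(-D_0)$ is finitely generated by faithful
flatness, and $W^+:=\Proj_{\bar{W}}\sR(-D_0)$ admits an isomorphism $W^+_T\cong W_T$ covering
$\iota$. Thus $W^+$ is smooth and $\alpha^+$ is small, hence crepant. The class groups of $W_T^+$
and $W_T$ both equal $\Cl T$, so this isomorphism takes the class of any $-D$ to that of $D$.
Restricting to the fibers over $p$ gives (1).

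For (2), we may assume by linearity that $D_1$ comes from a general very ample divisor on
$\bar{W}$. Such a divisor misses the singular points, so $W$ and $W^+$ agree near $D_1$.
\end{proof}

\section{Prime Fano threefolds blown up along two lines}\label{section:blowup}

Let $\sigma\colon X_0\to X$ be as in Theorem \ref{thm:main}. We always take $\{i,j\}=\{1,2\}$. Set
\begin{gather*}
H:=\sigma^*(-K_X),\qquad L:=-K_{X_0}=H-F_1-F_2,\\
A_i:=L-F_i,\qquad A:=A_1+A_2=2H-3(F_1+F_2).
\end{gather*}
Both $H,F_1,F_2$ and $L,A_1,A_2$ are bases of $\Pic X_0$. Define
$\ip{D}{D'}:=L\cdot D\cdot D'$. From $H^2\cdot F_i=0$, $H\cdot F_i^2=-1$ and $F_i^3=1$ we get
\begin{equation}\label{equation:table}
\begin{aligned}
\ip{H}{H}&=2g-2, & \ip{H}{F_i}&=1, & \ip{F_i}{F_i}&=-2,\\
\ip{F_1}{F_2}&=0, & \ip{L}{F_i}&=3, & \ip{L}{L}&=2g-10,\\
\ip{L}{A_i}&=2g-13, & \ip{A_i}{A_i}&=2g-18, & \ip{A_1}{A_2}&=2g-16.
\end{aligned}
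\end{equation}
In particular,
\begin{equation}\label{equation:square}
\ip{M}{M}=2\bigl(g-1-a(a+1)-b(b+1)\bigr)\quad\text{for }M=H-aF_i-bF_j.
\end{equation}

\begin{proposition}\label{proposition:blowup}
\begin{enumerate}
\item The system $|L|$ is free, and $X_0$ is a weak Fano threefold.
\item We have $h^0(A_i)\geq g-7$, and $|A_i|$ has no fixed component.
\item Every prime divisor $D\neq F_1,F_2$ satisfies $\ip{L}{D}\geq5$. In particular, $\alpha$ is
small.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is the argument of \cite[Proposition 4.8 (1)]{Fuj26}, which incorporates a suggestion
of Kuznetsov. Choose coordinates $[u:v]$, with $u,v\in\Bbbk^2$, on the span $P\cong\pr^3$ of the
two lines, so that $Z_1=\{v=0\}$ and $Z_2=\{u=0\}$. The quadrics containing $X$ restrict to
bilinear forms $q(u,v)$. A common zero with $u\neq0$ and $v\neq0$ would give a line in $X$
joining $[u:0]$ to $[0:v]$. So for each $u\neq0$ the forms $q(u,\cdot)$ span the dual of
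$\Bbbk^2$. Hence the $q$ generate the ideal of $Z_1$ on $\{u\neq0\}$, and likewise that of $Z_2$
on $\{v\neq0\}$. Thus $P\cap X=Z_1\cup Z_2$ as schemes, and $|L|$ is free. Finally,
$L^3=2g-10>0$.

As $L$ is nef, we now know that $\ip{M}{D}\geq0$ whenever $|M|$ is nonempty without fixed
component and $D$ is effective.

(2) The sheaf $\sigma_*\sO_{F_i}(L)$ is a nef bundle of rank $2$ and degree $\ip{L}{F_i}=3$ on
$Z_i\cong\pr^1$, so $h^0(L|_{F_i})=5$. Since $h^0(L)\geq(g+2)-4$, we get
$h^0(A_i)\geq g-7\geq2$. Every hyperplane section of $X$ is a prime divisor, so only $F_1$ and
$F_2$ can be fixed in $|A_i|$. The moving part is thus $M=H-aF_i-bF_j$ with $a\geq2$ and
$b\geq1$. By \eqref{equation:square}, the inequality $\ip{M}{M}\geq0$ gives
$a(a+1)+b(b+1)\leq11$. Hence $(a,b)=(2,1)$, that is, $M=A_i$.

(3) Write $D\sim dH-b_1F_1-b_2F_2$, where $d\geq1$. The class $8L-3A=2H+F_1+F_2$ pairs to $0$
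with each $F_i$ and to $4g-2$ with $H$. By (2),
\[
8\ip{L}{D}=(4g-2)d+3\ip{A}{D}\geq34.
\]
Since also $\ip{L}{F_i}=3$, no divisor is contracted by $\alpha$.
\end{proof}

\part{Construction of the links}

\section{Links starting from two lines}\label{section:go}

We keep the notation of \S\ref{section:blowup}. Let $\alpha^+\colon X_0^+\to\bar{X}_0$ be given
by Lemma \ref{lemma:flop}. The divisor $L+mH$ is ample on $X_0$ for $m\gg0$, so $H$ is
$\alpha$-ample. Therefore the smooth weak Fano threefold $X_0^+$ is the $(\sigma^*K_X)$-flop of
$\alpha$. By Lemma \ref{lemma:flop} (2), the pairing $\ip{\cdot}{\cdot}$ is unchanged, and
Proposition \ref{proposition:blowup} (2), (3) remain true on $X_0^+$. Unless otherwise stated, we
now work on $X_0^+$.

\subsection{The contraction}

\begin{lemma}\label{lemma:nef}
The divisors $A_1$ and $A_2$ are nef on $X_0^+$.
\end{lemma}

\begin{proof}
On $X_0$, the divisor $2L-A_i=H-F_j$ is nef, as it defines the projection from $Z_j$. So $-A_i$
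is $\alpha$-nef, and $A_i$ is $\alpha^+$-nef. It remains to test $A_i$ on an extremal ray $R$
with $L\cdot R>0$. By Theorem \ref{thm:mori}, the curves in $R$ cover a set of dimension at
least $2$. One of them is not contained in the base locus of $|A_i|$, so $A_i\cdot R\geq0$.
\end{proof}

\begin{proposition}\label{proposition:contraction}
The divisor $A$ is semiample. It defines an extremal contraction $\tau\colon X_0^+\to Y$ of type
(a) or (c) in Theorem \ref{thm:mori}, and $\tau^*\Pic Y=\Z A_1\oplus\Z A_2$.
\end{proposition}

\begin{proof}
By \eqref{equation:square},
\begin{equation}\label{equation:adjoint}
\ip{A-L}{A-L}=2g-26<0.
\end{equation}
So $A-L$ is not nef, and some extremal ray $R$ satisfies $0\leq A\cdot R<L\cdot R$. Let
$\tau\colon X_0^+\to Y$ be its contraction. Type (b) is impossible, because every prime divisor
$D$ has $\ip{L}{D}=3$ or $\ip{L}{D}\geq5$.

We claim that $R$ contains a curve $\ell$ with $L\cdot\ell=1$. This is clear for type (a). For
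type (c), a general fiber $f$ has $A\cdot f<2$, so some $A_i$ is trivial on $f$ and is a pullback
from $Y$. Since $\ip{L}{A_i}=2g-13$ is odd, the last formula in Theorem \ref{thm:mori} shows that
$\Delta\neq0$. We take for $\ell$ a component of a singular fiber.

Now $A\cdot\ell<1$ forces $A_1\cdot\ell=A_2\cdot\ell=0$. As $L,A_1,A_2$ is a basis of
$\Pic X_0^+$, the divisors $A_1,A_2$ descend to a basis of $\Pic Y$. Both are nef, so their sum
lies in the interior of the nef cone of $Y$ and is ample.
\end{proof}

We write $A_i$ and $A$ also for the corresponding divisors on $Y$. Put
$a_k:=A_1^{3-k}\cdot A_2^k\geq0$ for $0\leq k\leq3$.

\begin{lemma}\label{lemma:bounds}
We have
\[
a_0,a_3\leq\frac{(2g-18)^2}{2g-13},\qquad 2g-21\leq a_1,a_2\leq2g-18.
\]
\end{lemma}

\begin{proof}
The first bound is $A_i^3\,\ip{L}{A_i}\leq\ip{A_i}{A_i}^2$, a case of \eqref{equation:hodge}.
For the others, note that $A_i^2\cdot A_j=2g-18-A_i^2\cdot F_j$ and
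\[
0\leq A_i^2\cdot F_j=\ip{A_i}{F_j}-A_i\cdot F_1\cdot F_2\leq3,
\]
because $A_i$ is nef and $F_1,F_2$ are distinct prime divisors.
\end{proof}

When $\tau$ is of type (a), we denote its center by $C$ and its exceptional divisor by $E$, and
write $-K_Y=x_1A_1+x_2A_2$ with $x_i\in\Z$. Then $E=x_1A_1+x_2A_2-L$, and Theorem
\ref{thm:mori} gives
\begin{gather}
x_1a_0+x_2a_1=x_1a_2+x_2a_3=2g-18,\qquad x_1a_1+x_2a_2=2g-16,\label{equation:system}\\
A_i\cdot C=\ip{E}{A_i},\qquad 2p_a(C)-2=\ip{E}{E}.\label{equation:center}
\end{gather}

\subsection{The case $g=9$}

\begin{proposition}\label{proposition:9}
The morphism $\tau$ is a conic bundle if and only if $g=9$. In that case
$Y\cong\pr^1\times\pr^1$, the discriminant has bidegree $(3,3)$, and all $a_k$ vanish.
\end{proposition}

\begin{proof}
If $g=9$, then $a_1=a_2=0$ by Lemma \ref{lemma:bounds}. So \eqref{equation:system} has no
solution, and $\tau$ is a conic bundle.

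Conversely, let $\tau$ be a conic bundle, so that all $a_k$ vanish. Since $X$ is rationally
connected, $Y$ is a rational surface of Picard rank $2$, that is, a Hirzebruch surface. On $Y$ we
have $A_i^2=g-9$ and $A_1\cdot A_2=g-8$. The determinant $17-2g$ of this form must be $-1$, so
$g=9$. Then $Y$ has a basis of nef classes of square zero. Hence $Y\cong\pr^1\times\pr^1$, with
rulings $A_1,A_2$. Finally, $\Delta\cdot A_i=-4K_Y\cdot A_i-\ip{L}{A_i}=8-5=3$.
\end{proof}

In the two remaining cases $\tau$ is of type (a). Let $\rho_i\colon Y\to Y_i$ be the contraction
defined by the semiample divisor $A_i$. It comes from an ample Cartier divisor on $Y_i$ with at
least $g-7$ independent sections.

\subsection{The case $g=10$}

\begin{proposition}\label{proposition:10}
If $g=10$, then $(a_0,\dots,a_3)=(0,1,1,0)$, and Theorem \ref{thm:main} (2) holds.
\end{proposition}

\begin{proof}
Lemma \ref{lemma:bounds} gives $a_0=a_3=0$. So \eqref{equation:system} reads $x_2a_1=x_1a_2=2$
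and $x_1/x_2+x_2/x_1=2$, whence $x_1=x_2\in\{1,2\}$. The value $1$ would give $\ip{E}{E}=-6$ by
\eqref{equation:adjoint}, against \eqref{equation:center}. Hence $-K_Y=2A$, $a_1=a_2=1$ and
$E=2A-L$. By \eqref{equation:center} and \eqref{equation:table}, we get $A_i\cdot C=5$ and
$p_a(C)=2$.

Since $A_i^3=0$ and $A_i^2\cdot A_j=1$, the variety $Y_i$ is a surface on which $A_i^2=1$. By
Theorem \ref{thm:KO}, $Y_i\cong\pr^2$. The morphism
$(\rho_1,\rho_2)\colon Y\to\pr^2\times\pr^2$ is finite because $A$ is ample. As $a_1=a_2=1$, it
is birational onto a prime divisor of bidegree $(1,1)$. Such a divisor has at most one singular
point, so it is normal, and $Y$ is isomorphic to it. As $Y$ is smooth, $Y\cong U$.

Let $f$ be a fiber of $\rho_i$. Since $L$ is nef, \eqref{equation:length} gives
$\length(f\cap C)\leq2$. The degree of $C\to\rho_i(C)$ divides $5$, so this map is the
normalization. The length of its fiber over a point is the multiplicity of $\rho_i(C)$ at that
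point, which is therefore at most $2$.
\end{proof}

\subsection{The case $g=12$}

\begin{proposition}\label{proposition:12}
If $g=12$, then $(a_0,\dots,a_3)=(2,4,4,2)$, and Theorem \ref{thm:main} (1) holds.
\end{proposition}

\begin{proof}
We first find the numerical invariants, and then identify $Y$.

\step{1}
Put $s:=x_1+x_2$. A nontrivial fiber $\ell$ of $\tau$ has $F_i\cdot\ell=1$, so
$E\neq F_1,F_2$. Hence the coefficient $s-1$ of $H$ in $E$ is positive, and $s\geq2$. By Lemma
\ref{lemma:bounds}, $a_0,a_3\leq3\leq a_1,a_2$. If $x_1,x_2\geq0$, then
\eqref{equation:system} gives $8\geq3s$. If $x_1<0$, then $x_2>0$ and
$6=x_1a_0+x_2a_1\geq3s$; the case $x_2<0$ is symmetric. So $s=2$, and
$E=(A-L)+n(F_2-F_1)$ with $n=x_1-1$. We obtain
\[
2p_a(C)-2=\ip{E}{E}=-2-4n^2.
\]
Thus $C$ is rational and $n=0$. In particular $-K_Y=A$ is ample, and
$A_i\cdot C=\ip{A-L}{A_i}=3$.

Now $a_0=6-a_1$ and $a_2=8-a_1$. The inequality $a_0a_2\leq a_1^2$ from \eqref{equation:hodge}
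becomes $48\leq14a_1$, so $a_1\geq4$. Likewise $a_2\geq4$. Therefore
$(a_0,\dots,a_3)=(2,4,4,2)$.

\step{2}
Since $A_i^3=2$ and $h^0(A_i)\geq5$, the morphism $\rho_i$ is birational and $Y_i$ is a quadric
in $\pr^4$, by Theorem \ref{thm:KO}. As $Y$ is a smooth Fano threefold of Picard rank $2$,
$\rho_i$ is an extremal contraction. By Theorem \ref{thm:mori}, $Y_i$ is $\Q$-factorial with at
most one singular point. The cone over a smooth quadric surface is not $\Q$-factorial, so $Y_i$
is smooth.

The class $K_Y-\rho_i^*K_{Y_i}=2A_i-A_j$ is not divisible by $2$. So $\rho_i$ is not the blowup
of a point. It is the blowup of a smooth curve $\Gamma_i$, with exceptional divisor
$S_i\sim2A_i-A_j$, and
\[
\deg\Gamma_i=A\cdot S_i\cdot A_i=4,\qquad 2p_a(\Gamma_i)-2=A\cdot S_i^2=-2.
\]
The nonzero class $A_i-S_i=A_j-A_i$ has $A^2\cdot(A_j-A_i)=0$, so it is not effective. Hence
$\Gamma_i$ lies in no hyperplane and is a twisted quartic. Thus $Y$ is of type 2.21, its two
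blowdowns are $\rho_1,\rho_2$, and $C$ is bi-cubic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the relative Picard rank of $\alpha$ is left. As $L$ is $\alpha$-trivial, we must show that
an $\alpha$-trivial divisor $D=\lambda A_1+\mu A_2$ is zero. Such a $D$ comes from $\bar{X}_0$,
so $D\cdot A_1^2$ and $D\cdot A_2^2$ are unchanged by the flop. On $X_0$ we have $A_i^3=2g-26$
and $A_i^2\cdot A_j=2g-21$. By the last three propositions, the flop raises these numbers by $n$
and $m$ respectively, where $(n,m)=(4,1),(6,2),(8,3)$ for $g=12,10,9$. Hence
$n\lambda+m\mu=m\lambda+n\mu=0$, and $\lambda=\mu=0$.
\end{proof}

\section{Links ending with two lines}\label{section:back}

Let $(Y,C)$ be as in Theorem \ref{thm:back}. Put $(g,r):=(12,1)$ if $Y$ is of type 2.21, and
$(g,r):=(10,2)$ if $Y=U$. With $A_i:=\rho_i^*\sO(1)$ and $A:=A_1+A_2$ we have $-K_Y=rA$. The
pair $(A_i^3,A_i^2\cdot A_j)$ equals $(2,4)$ and $(0,1)$, respectively.

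The next lemma collects statements from \cite[\S\S 3 and 6]{Fuj26}, and we prove (1) as is done
there. Part (2) is \cite[Proposition 6.7]{Fuj26}, suggested by Kanemitsu. Its proof there is a
case analysis of sextic del Pezzo surfaces, which we replace by a count of zeros.

\begin{lemma}\label{lemma:curve}
\begin{enumerate}
\item If $g=12$, then $\rho_i$ maps $C$ isomorphically onto a twisted cubic. If $g=10$, then it
maps $C$ birationally onto a plane quintic. In both cases the fibers of $\rho_i|_C$ have length
at most $r$.
\item If $g=10$, then no member of $|A|$ contains $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g=12$. The degree of $\rho_i(C)$ divides $3$, so this curve is not the center of
$\rho_i$, and $C$ maps birationally onto a cubic. A smooth quadric threefold contains no plane,
hence no plane cubic. So the image is a twisted cubic and the map is an isomorphism.

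Let $g=10$. If $\rho_i|_C$ is not birational, its image is a line. The preimage of that line is,
via $\rho_j$, the blowup of $\pr^2$ at a point, and its exceptional curve has class $A_j-A_i$.
So $C$ misses this curve and is isomorphic to a smooth plane quintic, which has genus $6$. This is
a contradiction. The bound on the fibers is now the hypothesis on multiplicities.

(2) Let $\nu\colon C\to\rho_1(C)$ be the normalization, and let $\Sigma\subset\rho_1(C)$ be the
subscheme defined by the conductor. A plane curve is Gorenstein, so $\Sigma$ has length $6-2=4$
and $\nu^{-1}(\Sigma)$ has length $8$ \cite[Chapter IV]{Se}. Consider the restriction map
\[
\varphi\colon T_{\pr^2}\cong(\rho_1)_*\sO_U(A)\to\nu_*\sO_C(A).
\]
It is surjective by Nakayama's lemma, since the sections of $\sO_{\pr^1}(1)$ restrict onto any
subscheme of length at most $2$. So $\varphi\otimes\sO_\Sigma$ is a surjection between modules of
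length $8$, hence an isomorphism. A member $S\in|A|$ containing $C$ therefore gives a section of
$T_{\pr^2}$ vanishing on $\Sigma$. As $c_2(T_{\pr^2})=3<4$, this section vanishes along a curve.
Then $S$ is the sum of a member of $|A_1|$ and a member of $|A_2|$, and one of them contains $C$.
This contradicts (1).
\end{proof}

On $X_0^+$ we omit $\tau^*$ from the notation and define classes
\[
L:=-K_{X_0^+}=rA-E,\qquad F_i:=L-A_i,\qquad H:=L+F_1+F_2=(3r-1)A-3E.
\]
Then $H,F_1,F_2$ is a basis of $\Pic X_0^+$, and $H$ is the divisor in Theorem \ref{thm:back}.
The blowup formulas in Theorem \ref{thm:mori} (a) show that $\ip{D}{D'}:=L\cdot D\cdot D'$ again
satisfies \eqref{equation:table}. They also give $A_i\cdot F_1\cdot F_2=r$.

\begin{lemma}\label{lemma:prime}
The class $F_i=(r-1)A_i+rA_j-E$ is represented by a prime divisor.
\end{lemma}

\begin{proof}
For $g=12$, the hyperplane section of $Q_j$ through $\rho_j(C)$ is an irreducible quadric
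surface. It has at most one singular point and does not contain the center of $\rho_j$. So its
strict transform has class $A_j-E$.

For $g=10$, we have $h^0(U,A_i+2A_j)=15$ and $h^0(C,A_i+2A_j)=14$, so some $S\in|A_i+2A_j|$
contains $C$. By Lemma \ref{lemma:curve}, no member of $|A_i|$, $|A_j|$, $|2A_j|$ or $|A|$
contains $C$. Hence $S$ is prime. It has degree $1$ on the fibers of $\rho_j$. If it were
singular along $C$, it would contain $\rho_j^{-1}(\rho_j(C))\in|5A_j|$, which is absurd. So its
strict transform has class $F_i$.
\end{proof}

From now on $F_1,F_2$ denote these two distinct prime divisors.

\begin{proposition}\label{proposition:weak}
The variety $X_0^+$ is a weak Fano threefold, and its anti-canonical morphism $\alpha^+$ is small.
\end{proposition}

\begin{proof}
Suppose that $L\cdot\gamma<0$ for an irreducible curve $\gamma$. Then $F_i\cdot\gamma<0$ for
both $i$, so $\gamma$ is a component of $F_1\cap F_2$, and $d_i:=A_i\cdot\gamma\leq r$. As
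$\gamma$ is not a fiber of $\tau$, it is the strict transform of a curve $B\neq C$ of bidegree
$(d_1,d_2)$.

The curve $B$ is smooth and rational. This is clear if some $\rho_i$ contracts it, or maps it
birationally onto a line or a conic. Otherwise $g=10$, $d_1=d_2=2$, and both images are lines.
This cannot happen, since the preimages of these lines meet in a cycle of bidegree $(1,1)$.

Put $d:=d_1+d_2$. By \eqref{equation:length}, $\length(B\cap C)>rd$. So $B$ is not a fiber of
either $\rho_i$, by Lemma \ref{lemma:curve} (1), and $2\leq d\leq2r$. If $g=12$, then $\rho_1(B)$
is a trisecant line of a twisted cubic, which is impossible. If $g=10$, then $h^0(U,A)=8$, so at
least $7-d$ independent sections of $\sO_U(A)$ vanish on $B$. By Lemma \ref{lemma:curve} (2),
they give independent sections of a line bundle on $C$ of degree
$10-\length(B\cap C)\leq9-2d$. For $d=2,3,4$, such a bundle on a curve of genus $2$ has
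$h^0\leq4,2,1$, respectively. This is again impossible. Hence $L$ is nef, and $L^3=2g-10>0$.

A curve $\gamma$ with $L\cdot\gamma=0$ is not a fiber of $\tau$, so
$(F_1+F_2)\cdot\gamma=-A\cdot\gamma<0$. Thus the exceptional locus of $\alpha^+$ lies in
$F_1\cup F_2$. Neither $F_i$ is contracted, because $\ip{L}{F_i}=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:back}]
Apply Lemma \ref{lemma:flop} to $X_0^+$, and call the result $\alpha\colon X_0\to\bar{X}_0$.
Since $A$ is $\alpha^+$-ample, this is the $(\tau^*K_Y)$-flop. We argue on the smooth weak Fano
threefold $X_0$, in three steps.

\step{1}
The divisor $F_i=L-A_i$ is $\alpha$-nef by Lemma \ref{lemma:flop}. It is not nef, since
$\ip{F_i}{F_i}<0$. Let $R_i$ be any extremal ray with $F_i\cdot R_i<0$. Then $L\cdot R_i>0$, and
all curves in $R_i$ lie in $F_i$. As $\ip{L}{F_i}=3$, the contraction of $R_i$ is of type (a),
with exceptional divisor $F_i$.

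On the smooth surface $F_i$, the effective divisor $G:=F_j|_{F_i}$ satisfies
$L\cdot G=\ip{F_1}{F_2}=0$. So $\alpha$ contracts its components, and $G^2=F_j\cdot G\geq0$. Since
$(L|_{F_i})^2>0$, the Hodge index theorem forces $G=0$. Thus $F_1\cap F_2=\emptyset$. In
particular $R_1\neq R_2$, and $H=L+F_1+F_2$ is trivial on $R_i$.

\step{2}
An $H$-negative extremal ray would be negative on some $F_i$, hence $H$-trivial by Step 1. So $H$
is nef. It defines a contraction $\sigma\colon X_0\to X$ of the face $R_1+R_2$. A curve in the
interior of this face would lie in both $F_1$ and $F_2$. So $\sigma$ contracts exactly the
rulings of $F_1$ and $F_2$, and near $F_i$ it agrees with the contraction of $R_i$. Therefore $X$
is smooth, and $\sigma$ is the blowup of two disjoint smooth curves $Z_1,Z_2$.

We have $\sigma^*(-K_X)=H$, so $-K_X$ is ample and generates $\Pic X$. By
\eqref{equation:table}, $(-K_X)^3=2g-2$ and $-K_X\cdot Z_i=1$. The strict transform of a line
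meeting $Z_1$ and $Z_2$ would be $L$-negative, so these two lines are totally disjoint.

\step{3}
The flop of Lemma \ref{lemma:flop} is its own inverse, and in both constructions $\sigma$ and
$\tau$ are defined by $H$ and $A$. Hence the two constructions are mutually inverse. In
particular, $\alpha$ and $\alpha^+$ have relative Picard rank $2$ by Theorem \ref{thm:main}.

Each of the four automorphism groups embeds in the group of birational self-maps of $X_0$ which
are isomorphisms in codimension one. Let $\theta$ be such a map. It preserves $L$, so it acts
biregularly on $\bar{X}_0$ and preserves the degrees $\ip{L}{D}$ of prime divisors. By
Proposition \ref{proposition:blowup} (3), it permutes $F_1,F_2$, and hence fixes $H$ and $A$. So
$\theta$ acts biregularly on $X$, $X_0$, $X_0^+$ and $Y$, which are the ample models of $H$,
$L+mH$, $L+mA$ and $A$ for $m\gg0$. These actions commute with $\sigma$ and $\tau$, and so
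preserve $Z_1\cup Z_2$ and $C$. Thus the four groups coincide.
\end{proof}

\begin{thebibliography}{KoMo}

\bibitem[CS]{CS} I.~Cheltsov and C.~Shramov, \emph{K\"ahler--Einstein Fano threefolds of degree
$22$}, arXiv:1803.02774.

\bibitem[DFK]{DFK} A.~Dubouloz, K.~Fujita and T.~Kishimoto, \emph{Another view on smooth prime
Fano threefolds of degree 22 with infinite automorphism groups}, arXiv:2512.08409.

\bibitem[Fuj26]{Fuj26} K.~Fujita, \emph{Elementary links from prime Fano threefolds along two
lines}, arXiv:2604.08097.

\bibitem[Fuj75]{Fuj75} T.~Fujita, \emph{On the structure of polarized varieties with
$\Delta$-genera zero}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 103--115.

\bibitem[Isk89]{Isk89} V.~A.~Iskovskikh, \emph{Double projection from a line on Fano threefolds
of the first kind}, Mat. Sb. \textbf{180} (1989), 260--278.

\bibitem[IP]{IP} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia
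Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces
and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[KoMo]{KoMo} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[KP]{KP} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality over non-closed fields of Fano
threefolds with higher geometric Picard rank}, arXiv:2103.02934.

\bibitem[L]{L} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mo82]{Mo82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically
effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[MM85]{MM85} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with
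$B_2\geq2$, I}, in: Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, Tokyo,
496--545.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math.
\textbf{117}, Springer, 1988.

\bibitem[Tak89]{Tak89} K.~Takeuchi, \emph{Some birational maps of Fano $3$-folds}, Compositio
Math. \textbf{71} (1989), 265--283.

\end{thebibliography}

\end{document}
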